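# Unlimited Sampling of Bandpass Signals: All Admissible Uniform Periods, and the Landau Rate with a Two-Gap Clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modulo converter avoids clipping by folding its input, and bandpass undersampling lowers the sampling rate by aliasing. Shtendel, Florescu and Bhandari showed that the two can be combined for bounded signals, at rates of at least $2\pi e\approx17$ times the Landau rate. We determine the true cost of folding. With uniform sampling, recovery is possible if and only if the band contains no multiple of a quarter or a sixth of the sampling frequency. The decoder has a closed form, and the best rate is three times the Landau rate. We then remove this loss with a clock that has two gap lengths, as close to each other as desired. It allows recovery at every rate above the Landau rate, for every band position and every multiband spectrum. Neither decay nor unfolded samples are needed. For dynamic range $A$, the decoder tolerates noise of size $A^{-O(1)}$, reads $(\log A)^{O(1)}$ consecutive samples and runs in time $A^{O(1)}$. No separated sampling set allows stable recovery at or below the Landau rate.

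**Index Terms.** Analog-to-digital conversion (ADC), bandpass sampling, Landau rate, modulo sampling, quasicrystals.

## I. Introduction

An analog-to-digital converter is limited in both amplitude and speed. The **Unlimited Sensing Framework** (USF) [2] addresses the first limitation in two stages.

- **Encoding.** The input is reduced modulo $2\lambda$ before sampling, so it never leaves the range of the converter.
- **Decoding.** The discarded multiples of $2\lambda$ are inferred from the redundancy of the samples.

Bandpass sampling addresses the second limitation by removing redundancy. This paper determines how much of it must be kept.

**Related Work on Unlimited Sampling.** Lowpass signals of finite energy are determined by their modulo samples at every rate above the Nyquist rate [3], [4]. Romero and Shafkulovska [5] extend this to nonuniform sets and prove stability under an energy bound. These results use decay, which guarantees that distant samples are not folded. A signal that is merely bounded, such as a modulated carrier, need not offer such samples.

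For bounded signals of bandwidth $\Omega$, finite differences give recovery when the sampling period satisfies $T\le1/(2e\Omega)$ [2]. Yan *et al.* [6] improve this to $T<1/\Omega$, and it is noted in [7] that differences contract up to $T<\pi/(3\Omega)$. Arithmetic obstructions for periodic signals are studied in [8].

**Motivation for a Sharp Bandpass Theory.** Consider a real signal with frequencies $\Omega_L\le|\omega|\le\Omega_U$, and put $B=\Omega_U-\Omega_L$. Without folding, the benchmark is the Landau rate $B/\pi$ [10]. With folding, the main theorem of Shtendel, Florescu and Bhandari [1, Theorem 1] gives recovery if

$$
\frac{\pi(P-1+a)}{\Omega_L}\le T\le\frac{\pi(P-1+b)}{\Omega_U}\tag{1}
$$

for some integer $P\ge1$. Here $(a,b)=(0,\frac1{2\pi e})$ for odd $P$, and $(a,b)=(1-\frac1{2\pi e},1)$ for even $P$. Shtendel and Bhandari [9] later allowed every alias-free period below $1/(eB)$, provided that the record begins with a run of unfolded samples. This leaves three questions.

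- Q1) Exactly which periods allow recovery of all bounded bandpass signals?
- Q2) Can folding be undone at the Landau rate, wherever the band lies?
- Q3) Can this be done from finitely many noisy samples?

**Contributions.**

1. Theorem 1 replaces (1) by a necessary and sufficient condition. It answers Q1 and shows that the answer to Q2 is negative for uniform sampling.
2. Theorem 2, our main result, shows that an arbitrarily small, explicit dither of the clock gives recovery at every rate above the Landau rate.
3. Theorem 3 answers Q3 for this clock, and Theorem 4 shows that its rate is optimal.

| Result | Clock | Limit on the mean period | Restriction |
|---|---|---|---|
| [1] | uniform | $1/(2eB)$ | favorable band position |
| [9] | uniform | $1/(eB)$ | alias-free, unfolded initial run |
| [1] combined with [6] | uniform | $1/B$ | favorable band position |
| Theorem 1 | uniform | $\pi/(3B)$ | exact condition on the position |
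| Theorems 2–4 | two gaps | $\pi/B$, optimal | none |

Theorem 2 is an analogue of Szegő's theorem that a finitely valued sequence with a spectral gap is periodic (see [13]). We borrow from that theory the principle that a finite window determines the whole sequence, as in [14]. Our clock is a simple quasicrystal, and we rely on the sampling theorem of Matei and Meyer [11]. The new step is to use the small translations of a quasicrystal to turn periodicity into constancy.

## II. Signal Folding Architectures and Sampling Clocks

Let $S\subset\mathbb R$ be compact and symmetric, and let $\Omega=\max S$. We write $\mathcal B_S$ for the real bounded continuous functions with spectrum in $S$, and $S_\sigma=S+[-\sigma,\sigma]$. The Landau rate of $S$ is $|S|/(2\pi)$.

We call $S$ *multiband* if it is a finite union of nondegenerate intervals and $0\notin S$. The bandpass case is $S=\pm[\Omega_L,\Omega_U]$ with $0<\Omega_L<\Omega_U$. Three standard facts, (F1)–(F3), are recalled in the Appendix.

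### A. Ideal Modulo Folding

**Acquisition.** Let $\mathscr M_\lambda(x)$ be the representative of $x$ modulo $2\lambda$ in $[-\lambda,\lambda)$. Sampling at times $t_k$ gives

$$
y[k]=\gamma[k]+\xi[k]-r[k],\qquad\gamma[k]=g(t_k),\quad r[k]\in2\lambda\mathbb Z.\tag{2}
$$

The term $\xi$ collects quantization error and noise added before or after folding. In the noiseless case $y[k]=\mathscr M_\lambda(\gamma[k])$.

**Reconstruction Goal.** We must find the residue $r$. We say that a set $\Lambda$ *unfolds $\mathcal B_S$ stably* if for every $\beta>0$ there is $K_\beta$ such that

$$
\|g-g'\|_\infty\le K_\beta\sup_{x\in\Lambda}\big|\mathscr M_\lambda\big(g(x)-g'(x)\big)\big|\tag{3}
$$

for all $g,g'\in\mathcal B_S$ of amplitude at most $\beta$.

### B. Generalized and Non-Ideal Modulo Folding

With hysteresis $h$ and no transient, (2) holds with $\lambda$ replaced by $\lambda_h=\lambda-h/2$ [1]. In non-ideal hardware the residue need not lie in a known lattice. We model this by assuming only that $r$ takes finitely many values, which are unknown.

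### C. The Two-Gap Clock

**Acquisition.** Fix an irrational $\alpha\in(0,1)$ and a rational $\delta\in(0,1)$, and sample on

$$
\Lambda=\{t_k:k\in\mathbb Z\},\qquad t_k=T\big(k+\delta\{k\alpha\}\big),\tag{4}
$$

where $\{\cdot\}$ is the fractional part. The mean period is $T$. Every gap equals $T(1+\delta\alpha)$ or $T(1+\delta\alpha-\delta)$. For small $\delta$, a single converter therefore never runs appreciably faster than $1/T$.

**Structure.** For $k,l\in\mathbb Z$, put

$$
x=T\big(k+\delta(k\alpha-l)\big),\qquad x^*=k\alpha-l.
$$

These numbers $x$ form a group $\Gamma$ with generators $T(1+\delta\alpha)$ and $T\delta$. Their ratio is irrational, so $\Gamma$ is dense in $\mathbb R$. The map $x\mapsto x^*$ is well defined, additive and injective, with dense range, and

$$
\Lambda=\{x\in\Gamma:0\le x^*<1\}.
$$

For a bounded interval $W$, the set $\Lambda_W=\{x\in\Gamma:x^*\in W\}$ is a simple quasicrystal of density $|W|/T$.

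**Matei–Meyer Theorem** ([11]; see also [12, Theorem 1.9]). *If $E$ is compact and $|E|/(2\pi)<|W|/T$, there is $C$ such that $\|f\|_2^2\le C\sum_{x\in\Lambda_W}|f(x)|^2$ for all $f\in L^2(\mathbb R)$ with spectrum in $E$.*

## III. Towards Modulo Undersampling at the Landau Rate

We begin with the classical bandpass sampling theorem [15], in a form suited to bounded signals. Let $Z_P=\{\omega:\pi(P-1)<T|\omega|<\pi P\}$.

**Lemma 1.** *Let $S\subset\overline{Z_P}$, $f\in\mathcal B_S$ and $\widehat\varphi\in C_c^\infty(Z_P)$. Then*

$$
(\varphi*f)(t)=T\sum_kf(kT)\varphi(t-kT).
$$

*If $S\subset Z_P$ and $\widehat\varphi=1$ near $S$, the left side is $f(t)$.*

*Proof.* The translates of $Z_P$ by nonzero multiples of $2\pi/T$ miss $\overline{Z_P}$. By Poisson summation, the Fourier transform of the measure $\varphi(t-s)\,ds-T\sum_k\varphi(t-kT)\delta_{kT}$ therefore vanishes near $S$. Both assertions follow from (F2). ∎

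### A. Undersampling with the Uniform Clock

Here $S=\pm[\Omega_L,\Omega_U]$ and $t_k=kT$. The obstructions to recovery lie in the set

$$
\mathcal C=\tfrac\pi2\mathbb Z\cup\tfrac\pi3\mathbb Z=\{\theta:2\cos\theta\in\mathbb Z\}.
$$

If $(T\Omega_L,T\Omega_U)$ misses $\mathcal C$, there is $m\in\{-2,-1,0,1\}$ with $m\le2\cos(\omega T)\le m+1$ on $S$. We then define two integer filters, acting on functions or on their samples:

$$
(\mathsf Hf)(t)=f(t+T)-mf(t)+f(t-T),\qquad\mathsf H'=\mathsf I-\mathsf H.
$$

Both transfer functions take values in $[0,1]$ on $S$. Let $\rho\in[\frac12,1]$ be the largest of these values, and put

$$
U_N(x)=\sum_{j=0}^{N-1}\binom{2N-1}{j}x^{N-1-j}(1-x)^j.
$$

**Theorem 1 (Sharp Unlimited Bandpass Sampling Theorem).**

*(a) Every $g\in\mathcal B_S$ is determined by $\{\mathscr M_\lambda(g(kT))\}_{k\in\mathbb Z}$ if and only if $[T\Omega_L,T\Omega_U]$ misses $\mathcal C$. Equivalently, (1) holds with strict inequalities for some $P\ge1$ and some*

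$$
(a,b)\in\big\{(0,\tfrac13),\ (\tfrac13,\tfrac12),\ (\tfrac12,\tfrac23),\ (\tfrac23,1)\big\}.\tag{5}
$$

*(b) Every $g\in\mathcal B_S$ is determined up to sinusoids at the frequencies $\Omega_L,\Omega_U$ if and only if $(T\Omega_L,T\Omega_U)$ misses $\mathcal C$. Equivalently, (1) holds for some $P\ge1$ and some pair in (5).*

*(c) Under the condition in (a), $\rho<1$. Suppose that $\|g\|_\infty\le\beta$, that $9N\rho^N\beta\le\lambda/2$, and that $|\xi[j]|<4^{-N}\lambda/2$ for $|j-k|<2N$. Then*

$$
\gamma[k]+\xi[k]=\Big(U_N(\mathsf H)\,\mathscr M_\lambda(\mathsf H^Ny)+U_N(\mathsf H')\,\mathscr M_\lambda(\mathsf H'^Ny)\Big)[k].\tag{6}
$$

*The right side involves only the samples $y[j]$ with $|j-k|<2N$.*

*Proof.* **Necessity.** Suppose that $2\cos(\omega T)$ is an integer. The numbers $c_k=2\cos(k\omega T)$ satisfy $c_0=2$ and $c_{k+1}=c_1c_k-c_{k-1}$, so they are all integers. Adding $4\lambda\cos(\omega t)$ to a signal therefore leaves its modulo samples unchanged. This proves necessity in (a) and (b).

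**A contraction estimate.** Let a filter $\mathsf K$ have transfer function $\kappa(\omega T)$, where $\kappa$ is a real trigonometric polynomial with $|\kappa|\le\varrho$ on $TS$. We claim that

$$
\|\mathsf K^Nf\|_\infty\le\big(\varrho^N+2N\varrho^{N-1}\|\kappa'\|_\infty\big)\|f\|_\infty,\qquad f\in\mathcal B_S.\tag{7}
$$

Take $\varrho'>\varrho$, clip $\kappa$ to $[-\varrho',\varrho']$, and let $\psi$ be the $N$th power of the result. By Cauchy–Schwarz and Parseval, the Fourier coefficients of $\psi$ have absolute sum at most $\|\psi\|_\infty+\frac\pi{\sqrt3}\|\psi'\|_\infty$. Since $\psi=\kappa^N$ near $TS$, (F2) shows that these coefficients define the same operator on $\mathcal B_S$ as $\mathsf K^N$. Letting $\varrho'\downarrow\varrho$ gives (7).

**Proof of (c) and (a).** Both transfer functions lie in $(0,1)$ on the compact set $S$, so $\rho<1$. By (7) and $\rho\ge\frac12$, the norms of $\mathsf H^Ng$ and $\mathsf H'^Ng$ are at most $9N\rho^N\beta\le\lambda/2$.

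The taps of each filter have absolute sum at most $4$. Hence $|\mathsf H^N(\gamma+\xi)|<\lambda$ at every index within $N-1$ of $k$. Since $\mathsf H^Nr$ takes values in $2\lambda\mathbb Z$, at these indices

$$
\mathscr M_\lambda(\mathsf H^Ny)=\mathsf H^N(\gamma+\xi),
$$

and likewise for $\mathsf H'$. Expanding $(x+(1-x))^{2N-1}$ gives

$$
x^NU_N(x)+(1-x)^NU_N(1-x)=1,
$$

which proves (6). Any two signals have a common amplitude bound, so (6) and Lemma 1 prove sufficiency in (a).

**Proof of (b).** Let $f$ be the difference of two signals with equal modulo samples. The transfer function of $\mathsf K=\mathsf H\mathsf H'$ lies in $[0,\frac14]$ on $S$ and is nonzero in the interior of $S$. By (7), $\|\mathsf K^Nf\|_\infty<2\lambda$ for large $N$. The samples of $\mathsf K^Nf$ lie in $2\lambda\mathbb Z$, so they vanish.

By Lemma 1, $\mathsf K^Nf$ has no spectrum in the interior of $S$. The same is then true of $f$, and (F3) completes the proof. ∎

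> **Algorithm 1: Recovery with the Uniform Clock**
>
> **Input:** $y,\lambda,\beta,T,\Omega_L,\Omega_U$. **Result:** an estimate of $g$, exact if $\xi=0$.
>
> 1. Compute $m$ and $\rho$, and choose $N$ with $9N\rho^N\beta\le\lambda/2$.
> 2. Evaluate (6).
> 3. Interpolate using Lemma 1.

Remarks on Theorem 1:

- The ranges of [1] are contained in the first and last ranges of (5), which are wider by the factor $2\pi e/3$. The two middle ranges have no counterpart in [1].
- The edge sinusoids in (b) cannot be avoided. For example, $\sin(\Omega_Lt)$ vanishes on the grid when $T\Omega_L=\pi(P-1)$.
- Formula (6) involves no summation and no integration constants, so errors do not propagate.
- The longest gap in $\mathcal C$ is $\pi/3$. Uniform sampling thus requires $T\le\pi/(3B)$, which is three times the Landau rate.

### B. Undersampling with the Two-Gap Clock

**Theorem 2 (Unlimited Sampling at the Landau Rate).** *Let $\Lambda$ be the clock (4), and let $S$ be any compact symmetric set with $|S|<2\pi/T$. If $f\in\mathcal B_S$ takes only finitely many values on $\Lambda$, then $f$ is constant.*

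*Consequently, every $g\in\mathcal B_S$ is determined by $\{\mathscr M_\lambda(g(t_k))\}_{k\in\mathbb Z}$ up to a constant in $2\lambda\mathbb Z$, and exactly if $0\notin S$. For bandpass signals this holds for every $T<\pi/B$, wherever the band lies.*

We prepare the proof by discarding a few samples. Choose $\eta\in(0,\frac13)$ and $\sigma>0$ with $|S_{2\sigma}|<2\pi(1-2\eta)/T$, and put $X=\Lambda_{[\eta,1-\eta]}$. This leaves room to translate:

$$
X+\tau\subset\Lambda\qquad\text{whenever }\tau\in\Gamma\text{ and }|\tau^*|<\eta.\tag{8}
$$

The set $X$ still samples stably. More precisely, there is $K\ge1$ such that

$$
\|F\|_\infty\le K\sup_X|F|,\qquad F\in\mathcal B_{S_\sigma}.\tag{9}
$$

To see this, take a Schwartz function $\varphi$ with spectrum in $[-\sigma,\sigma]$ and $\varphi(0)=1$. The Matei–Meyer theorem, applied to $F\varphi(\cdot-t)$, gives

$$
|F(t)|^2\le C_1\|F\varphi(\cdot-t)\|_2^2\le C_2\sum_{x\in X}|F(x)|^2|\varphi(x-t)|^2\le C_3\sup_X|F|^2.
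$$

**Lemma 2 (Extrapolation).** *There are $c,R_0>0$ with the following property. Let $R\ge R_0$, $t_0\in\mathbb R$, $f\in\mathcal B_S$ and $\|f\|_\infty\le A$. If $|f|\le Ae^{-\sigma R}$ on $X\cap[t_0-R,t_0+R]$, then $|f(t)|\le Ae^{-cR}$ for $|t-t_0|\le(1+c)R$.*

*Proof.* Inequality (9) also holds for translates of $X$, so we may take $t_0=0$. The classical window $w(t)=\cos(\sigma\sqrt{t^2-R^2})$ is entire of exponential type $\sigma$. It is bounded by $1$ for real $|t|\ge R$, and it equals $\cosh(\sigma\sqrt{R^2-t^2})\le e^{\sigma R}$ for $|t|\le R$.

Thus $fw\in\mathcal B_{S_\sigma}$ and $|fw|\le A$ on $X$. By (9), for every $s\in(0,\frac14)$,

$$
|f(t)|\le2KAe^{-\sigma R\sqrt s}\qquad\text{for }|t|\le(1-s)R.\tag{10}
$$

Consider the disc $|z-R|<3sR$, slit along $[(1-2s)R,(1-s)R]$. By (F1), $|f|\le Ae^{3\Omega sR}$ on the disc. By scale invariance, the harmonic measure of the slit at points of $((1-s)R,(1+s)R]$ is at least an absolute constant $c_0\in(0,1)$. At those points the two-constants theorem and (10) give

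$$
\log(|f(t)|/A)\le\log(2K)+3\Omega sR-c_0\sigma\sqrt s\,R.
$$

The same bound holds near $-R$. Fix $s$ with $3\Omega s\le c_0\sigma\sqrt s/2$, put $c=\min(s,c_0\sigma\sqrt s/4)$, and take $R_0$ large. ∎

**Lemma 3 (Propagation).** *Let $R\ge R_0$, $Ae^{-cR}\le\frac14$, $f\in\mathcal B_S$ and $\|f\|_\infty\le A$. Let $I$ be a closed interval, possibly $\mathbb R$. Suppose that each $x\in X\cap I$ satisfies*

$$
|f(x)|\le Ae^{-\sigma R}\qquad\text{or}\qquad|f(x)|\ge\tfrac12.
$$

*If the first alternative holds at all points of $X$ in some closed subinterval of length $2R$, then $|f|\le Ae^{-cR}$ on $I$.*

*Proof.* Lemma 2 gives $|f|\le Ae^{-cR}\le\frac14$ up to distance $cR$ beyond the subinterval. This excludes the second alternative there. We can therefore slide the subinterval within $I$ by up to $cR$ in either direction, and repeat. ∎

*Proof of Theorem 2.* Rescale $f$ so that distinct elements of the finite set $\mathcal V=f(\Lambda)$ differ by at least $1$. Put $A=2\|f\|_\infty$, and choose $R\ge R_0$ with $Ae^{-cR}\le\frac14$.

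There are infinitely many $\tau\in\Gamma$ with $|\tau^*|<\eta$. By (8), each translate $f(\cdot+\tau)$ maps $X$ into $\mathcal V$. Since $X\cap[-R,R]$ is finite, two translates, by $\tau_1\ne\tau_2$ say, agree on it.

At each point of $X$, the difference of these translates is zero or has modulus at least $1$. By Lemma 3 it vanishes on all of $X$, and by (9) it vanishes identically. Thus $f$ has the period $\tau=\tau_1-\tau_2$, and $0<|\tau^*|<1$.

For any $x\in\Gamma$, some integer $j$ satisfies $x^*+j\tau^*\in[0,1)$. Then $x+j\tau\in\Lambda$, so $f(x)=f(x+j\tau)\in\mathcal V$. The continuous function $f$ thus takes finitely many values on the dense set $\Gamma$, and it is constant.

Finally, the difference of two bounded signals with equal modulo samples takes finitely many values on $\Lambda$, all in $2\lambda\mathbb Z$. ∎

Remarks on Theorem 2:

- The clock does not depend on $S$. Taking the union of two spectra shows that signals with *unknown* spectra of measure below $\pi/T$ are also determined up to a constant.
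- No periodic clock has the property in Theorem 2. Suppose that a clock takes $q$ samples in each period $T_0$. Sampling maps the span of $\cos(2\pi jt/T_0)$, $1\le j\le q$, linearly into $\mathbb R^q$. This map has a kernel or is onto. Either way, some nonconstant signal with finite spectrum has all its samples in $2\lambda\mathbb Z$.

### C. Recovery from Finitely Many Noisy Samples

We now take $\alpha$ badly approximable, meaning that $|k\alpha-l|\ge c_\alpha/k$ for some $c_\alpha>0$ and all integers $k\ge1$, $l$. An example is $\alpha=(\sqrt5-1)/2$. All constants in this subsection depend only on $S$ and the clock.

**Theorem 3 (Local and Robust Recovery).** *Let $S$ be multiband with $|S|<2\pi/T$. There are $C_*,N_*$ such that the following holds for every integer $N\ge N_*$. Suppose that $g\in\mathcal B_S$, $\|g\|_\infty\le2^N\lambda$ and $|\xi[k]|\le2^{-C_*N}\lambda$.*

*On any interval of length $2(2N)^{14}$, Algorithm 2 recovers the residue $r$ exactly from the samples (2) in that interval. After precomputing one matrix, it uses $2^{O(N)}$ bit operations. Moreover, $\Lambda$ unfolds $\mathcal B_S$ stably.*

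We normalize $2\lambda=1$. The main step is a quantitative form of Theorem 2.

**Lemma 4.** *Under the hypotheses on $S$ and $\alpha$ above, there are $C,N_0$ with the following property. Let $N\ge N_0$ be an integer, $A=2^N$ and $L=N^{14}$, and let $I$ be a closed interval of length $2L$. Suppose that $f\in\mathcal B_S$, $\|f\|_\infty\le A$, and that $r:\Lambda\cap I\to\mathbb Z$ satisfies $|f-r|\le A^{-C}$ on $\Lambda\cap I$. Then $r=0$.*

*Proof.* Throughout, $N$ is large, and $C$ is chosen last. Write $I(\ell)$ for the closed interval of half-length $\ell$ concentric with $I$. Note that $|r|\le2A$.

Put $J=N^6$. Dirichlet's theorem and bad approximability give $\tau\in\Gamma$ with

$$
|\tau|=O(J),\qquad c_1/J\le|\tau^*|<\eta/J,\tag{11}
$$

for a constant $c_1>0$. For a polynomial $V=\sum_jv_jz^j$, put $Vf(t)=\sum_jv_jf(t+j\tau)$ and $\|V\|_1=\sum_j|v_j|$. Define $Vr$ in the same way. By (8) and (11), $Vr$ is defined on $X\cap I(L/2)$ when $\deg V\le J$.

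Call $V$ an *annihilator* if $(UV)r=0$ on $X\cap I(L/4)$ for all $U\in\mathbb Q[z]$ with $\deg(UV)\le J$.

**Step 1: Short relations propagate.** For a constant $b\ge1$, define $R_b=O(N)$ by $A^{b+1}e^{-cR_b}=A^{-b}$. Let $V\in\mathbb Z[z]$ have $\deg V\le J$ and $\|V\|_1\le A^b$. If $C$ is large in terms of $b$, then

$$
Vr=0\text{ on }X\cap I(R_b)\quad\Longrightarrow\quad|Vf|\le A^{-b}\text{ on }I(L/2),\text{ and }V\text{ is an annihilator}.\tag{12}
$$

Indeed, $\|Vf\|_\infty\le A^{b+1}$, and $Vf$ is within $A^{b-C}$ of the integer $Vr$. Lemma 3 gives the bound on $Vf$. For $x\in X\cap I(L/4)$ and $0\le i\le J-\deg V$, the integer $Vr(x+i\tau)$ is defined and has modulus at most $A^{-b}+A^{b-C}<1$. Hence it is zero.

**Step 2: Two annihilators.** Fix an integer $q=O(N)$ with $q\ge\max(1,\#(X\cap I(R_2)))$. There are $(M+1)^{n+1}$ polynomials $V$ of degree at most $n$ with coefficients in $\{0,\dots,M\}$. If $4n+5\le A$, the restrictions of $Vr$ to $X\cap I(R_2)$ take at most

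$$
\big(4(n+1)MA+1\big)^q\le(A^2M)^q
$$

values. Two restrictions therefore coincide when $(n,M)=(2Nq,1)$, and also when $(n,M)=(3q,A)$. Taking differences and using (12) with $b=2$, we obtain nonzero annihilators:

- $V_1$, with coefficients in $\{0,\pm1\}$ and degree at most $n:=2Nq=O(N^2)$;
- $V_2$, with degree at most $3q=O(N)$.

**Step 3: A cyclotomic relation.** We use prime dilations, a device of Dobrowolski [16] that Kari and Szabados [17] applied to annihilators. Let $\mathcal P$ consist of the first $n+1$ primes $p\ge2(n+1)$, and put $k=N+2$. By Chebyshev's estimate these primes are $O(N^2\log N)$, so $kpn\le J/2$.

For $p\in\mathcal P$ we have $V_1(z^p)=V_1(z)^p+pU(z)$ with $U\in\mathbb Z[z]$. Hence $V_1(z^p)^k$ differs from $p^kU^k$ by a multiple of $V_1$, and none of these terms has degree above $kp\deg V_1$.

Apply $z^iV_1(z^p)^k$, of degree at most $J$, to $r$ at a point of $X\cap I(L/4)$. The result is a multiple of $p^k$, and its modulus is at most $2A(n+1)^k<p^k$. So it vanishes, and $V_1(z^p)^k$ is an annihilator.

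Let $Q$ be the monic greatest common divisor of $V_1$, $V_2$ and the polynomials $V_1(z^p)^k$, $p\in\mathcal P$. In a Bézout identity for $Q$, reduce modulo $V_1$ every cofactor except that of $V_1$. All terms then have degree at most $n+J/2\le J$. Therefore

$$
Qr=0\quad\text{on }X\cap I(L/4).\tag{13}
$$

If $\zeta\ne0$ is a root of $Q$, the $n+1$ numbers $\zeta^p$, $p\in\mathcal P$, are roots of $V_1$. Two of them coincide, so $\zeta$ is a root of unity of order at most $N^3$. Thus $Q$ is a product of factors $z$ and cyclotomic polynomials $\Phi_\ell$ with $\ell\le N^3$. Since $\deg Q\le3q$, each monic divisor $Q'$ of $Q$ in $\mathbb Z[z]$ has $\|Q'\|_1\le2^{3q}$.

**Step 4: Removing the factors.** Fix $u\in\Gamma$ with $0<u<\pi/(3\Omega)$. Since $0\notin S$, Theorem 1(c) applies with period $u$ to the smallest bandpass set containing $S$. For amplitude $2^{3q}A$ it requires a filter order $N'=O(N)$. Choose the constant $b$ so large that

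$$
2^{3q+1}\le A^b,\qquad N^8A^{-b}<4^{-N'-1}.
$$

Suppose that $Q'\Phi$ divides $Q$, where $\Phi$ is $z$ or $\Phi_\ell$, and that $(Q'\Phi)r=0$ on $X\cap I(R_b)$. We claim that $Q'r=0$ there as well.

Put $F=Q'f$. Then $\|F\|_\infty\le2^{3q}A$, and $F$ is within $A^{-b}$ of the integer $Q'r$ on $X\cap I(L/2)$. If $\Phi=z$, then (12) gives $|F|\le A^{-b}$ on $I(L/4)$, and the claim follows.

Let $\Phi=\Phi_\ell$. By (12), $Q'\Phi_\ell$ is an annihilator. Hence its multiple $(z^\ell-1)Q'$ satisfies the hypothesis of (12), and

$$
|F(t+\ell\tau)-F(t)|\le A^{-b}\quad\text{on }I(L/2).\tag{14}
$$

Take $x\in X\cap I(R_b)$ and $|i|<2N'$, so that $(x+iu)^*=O(N)$. Since $\ell|\tau^*|<\eta<1-2\eta$, there is an integer $j$ with $x+iu+j\ell\tau\in X$. By (11),

$$
|j|\ell=O(NJ)=O(N^7),\qquad|j\ell\tau|=O(N^{13}).
$$

All intermediate points therefore lie in $I(L/2)$. Summing (14) shows that $F(x+iu)$ is within $N^8A^{-b}$ of an integer.

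Consequently, the zero sequence is a noisy modulo record of $F(x+iu)$, $|i|<2N'$, with noise at most $N^8A^{-b}$. Formula (6) returns zero on this record, so $|F(x)|\le N^8A^{-b}$. The integer $Q'r(x)$ must vanish, which proves the claim.

Starting from (13), remove the factors of $Q$ one at a time. This gives $r=0$ on $X\cap I(R_b)$. Lemma 3, applied to $f$ on $I$ with amplitude bound $A^{b+1}$, now yields $|f|\le A^{-b}$ on $I$. Hence $r=0$. ∎

**Reconstruction Strategy.** We use integer least squares and add one sample at a time, in the spirit of gradual lattice reduction [18]. Fix a multiband set $S'=S_{\sigma'}$, $\sigma'>0$, with $|S'|<2\pi/T$. Put

$$
A=2^N,\qquad\epsilon=A^{-C_*},\qquad L=(2N)^{14}.
$$

Number the sampling times in the given interval $I$ as $t_1<\dots<t_n$, so that $n=O(L)$. We may assume $|y[k]|\le1$, and that any rounding of the data is included in $\xi$.

> **Algorithm 2: Recovery with the Two-Gap Clock**
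>
> **Input:** $y[1],\dots,y[n]$. **Result:** the residue $r$.
>
> 1. Form $\boldsymbol\Sigma=\big(\frac{A^2}{2\pi}\int_{S'}\cos(\omega(t_j-t_k))\,d\omega\big)_{j,k}+\epsilon^2\mathbf I$. Write $\boldsymbol\Sigma^{-1}=\mathbf W^{\mathsf T}\mathbf W$ with $\mathbf W$ lower triangular, and round $\mathbf W$ to $O(N)$ bits.
> 2. Let $\mathbf W_j$ be the leading $j\times j$ block, and let $\mathcal R_j=\{r'\in\mathbb Z^j:\|\mathbf W_j(y|_{1..j}+r')\|_2\le L\}$. For $j=1,\dots,n$, compute the affine hull of $\mathcal R_j$ from that of $\mathcal R_{j-1}$.
> 3. Return the unique point of $\mathcal R_n$.

*Proof of Theorem 3.* We use Lemmas 3 and 4 for $S'$, and take $C_*$ and $N_*$ large.

**Correctness.** Before rounding, the reproducing kernel formula for regularized least squares gives

$$
\|\mathbf W_jv\|_2^2=\min_f\Big\{A^{-2}\|f\|_2^2+\epsilon^{-2}\sum_{k\le j}|v_k-f(t_k)|^2\Big\},\tag{15}
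$$

where $f$ ranges over real $L^2$ functions with spectrum in $S'$. The singular values of $\mathbf W_j$ lie between $2^{-O(N)}$ and $1/\epsilon$. Rounding to sufficiently many bits, $O(N)$ in number, therefore changes these norms by a factor of at most $2$.

Take a classical Ingham kernel $\varphi\ge0$ of integral $1$, with spectrum in $[-\sigma',\sigma']$ and $\varphi(t)=O(e^{-\sqrt{|t|}})$. Put $w=\mathbf 1_{I(2L)}*\varphi$. Then $\|w\|_2^2\le4L$, and $A|1-w|\le\epsilon$ on $I$. Inserting $f=gw$ in (15) bounds the squared norm of $y+r$ by $4L+4n\le L^2/4$. Hence $r\in\mathcal R_n$.

Let $v$ be the difference of two points of $\mathcal R_j$. Its norm in (15) is at most $4L$. So there is $f\in\mathcal B_{S'}$ with

$$
\|f\|_\infty\le A^2,\qquad|f(t_k)-v_k|\le A\epsilon\quad(k\le j).\tag{16}
$$

For $j=n$, Lemma 4 with $2N$ in place of $N$ gives $v=0$. Thus $\mathcal R_n=\{r\}$.

**Running time.** We first show that each $\mathcal R_j$ has affine dimension $O(N)$. Define $R=O(N)$ by $A^4e^{-cR}=\frac14$, and let $q=O(N)$ be the number of samples in $[t_1,t_1+2R]$. The assertion is trivial for $j\le q$.

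For $j>q$, take any $4q$ differences as in (16). Their combinations with coefficients in $\{0,\dots,A\}$ take at most $A^{4q}$ values on the first $q$ coordinates. Hence some nontrivial combination, with integer coefficients of modulus at most $A$, vanishes on those coordinates. The corresponding function has amplitude at most $A^4$, and its error at the samples is at most $A^3\epsilon$. By Lemma 3, the combination vanishes on all $j$ coordinates. So the dimension is less than $4q$.

Since $\mathbf W$ is triangular, truncation maps $\mathcal R_j$ into $\mathcal R_{j-1}$. The hull of $\mathcal R_{j-1}$ therefore supplies a lattice coset of rank $O(N)$ that contains $\mathcal R_j$. A closest vector computation in this coset finds one point of $\mathcal R_j$.

We enlarge the affine span of the points found by a standard reduction [19]. Describe that span by integer affine equations $\phi=0$. Any point of $\mathcal R_j$ outside it satisfies $\phi\equiv2^i\pmod{2^{i+1}}$ for one of these equations and some $i\le N^{O(1)}$. Each such congruence defines a further coset, or the empty set, and we solve a closest vector problem in each coset. If no solution lies in $\mathcal R_j$, the hull is complete.

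All points found have $O(N)$-bit entries, so these problems have $N^{O(1)}$-bit descriptions. There are $N^{O(1)}$ of them in total. The closest vector problem in rank $d$ is solvable deterministically in time $2^{O(d)}$ times a polynomial in the input size [20]. The total cost is thus $2^{O(N)}$.

**Stability.** Let $f=g-g'$, and choose $N\ge N_0$ with $2^N\ge2\beta$. If $\sup_\Lambda|\mathscr M_\lambda f|\le2^{-CN}$, Lemma 4 gives $\mathscr M_\lambda f=f$ on $\Lambda$, and (9) gives (3). Otherwise (3) holds with constant $2^{CN+1}\beta$. ∎

### D. Optimality of the Rate

The converse combines Beurling's weak-limit argument [21] with Landau's theorem [10]. The latter states that if a separated set is a set of stable $L^2$ sampling for a finite union of intervals $E$, its lower Beurling density $D^-$ is at least $|E|/(2\pi)$.

**Theorem 4.** *Let $S$ be multiband. If a separated set $\Lambda'$ unfolds $\mathcal B_S$ stably, then $D^-(\Lambda')>|S|/(2\pi)$. In particular, for badly approximable $\alpha$, the clock (4) unfolds $\mathcal B_S$ stably if and only if $T<2\pi/|S|$.*

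*Proof.* Applying (3) to small signals and rescaling gives $\|g\|_\infty\le K\sup_{\Lambda'}|g|$ on $\mathcal B_S$. We claim that such an inequality also holds on $\mathcal B_{S_\sigma}$ for some $\sigma>0$.

Suppose not. Then there are $x_n\in\mathbb R$ and $F_n\in\mathcal B_{S_{1/n}}$ with

$$
\|F_n\|_\infty=1,\qquad|F_n(0)|\ge\tfrac12,\qquad\sup_{\Lambda'-x_n}|F_n|\to0.
$$

By Hahn–Banach, there are measures $\mu_n$ on $\Lambda'-x_n$, of norm at most $K$, such that $g(0)=\int g\,d\mu_n$ for every $g\in\mathcal B_S$ vanishing at infinity. Along a subsequence, $\mu_n\to\mu$ weak\*, and $F_n\to F\in\mathcal B_S$ locally uniformly. Then $F\mu=0$, $|F(0)|\ge\frac12$, and $g(0)=\int g\,d\mu$ for the same functions $g$.

Let $[\omega_j-b_j,\omega_j+b_j]$ be the positive components of $S$. Write $F(t)=\operatorname{Re}\sum_je^{i\omega_jt}G_j(t)$, where each $G_j$ is bounded with spectrum in $[-b_j,b_j]$. The functions

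$$
\operatorname{Re}\sum_je^{i\omega_jt}\,G_j((1-s)t)\,\frac{\sin(sb_jt)}{sb_jt},\qquad0<s<1,
$$

belong to $\mathcal B_S$, vanish at infinity, and converge boundedly to $F$ as $s\downarrow0$. Hence $F(0)=\int F\,d\mu=0$, a contradiction.

Now let $f\in L^2$ be real with spectrum in $S_{\sigma/2}$. Take a real Schwartz function $\varphi$ with spectrum in $[-\sigma/2,\sigma/2]$ and $\varphi(0)=1$. The claim gives

$$
|f(t)|^2\le K'^2\sum_{x\in\Lambda'}|f(x)|^2\varphi(x-t)^2.
$$

Integrating in $t$ gives stable $L^2$ sampling for $S_{\sigma/2}$, and complex $f$ follow by taking real and imaginary parts. Landau's theorem yields $D^-(\Lambda')\ge|S_{\sigma/2}|/(2\pi)>|S|/(2\pi)$. The last assertion follows from this and Theorem 3. ∎

### E. Undersampling with Generalized and Non-Ideal Architectures

**Corollary 1.** *The recovery guarantees of Theorems 1–3 hold for residues in $2\lambda_h\mathbb Z$, with $\lambda_h$ in place of $\lambda$. For the clock (4) and $|S|<2\pi/T$, noiseless samples with any finitely valued residue determine $g\in\mathcal B_S$ up to a constant. The values of the residue and the number of folds need not be known.*

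*Proof.* The recovery arguments use only that the residue lies in a known lattice. For the second assertion, two explanations of the same data satisfy $g(t_k)-g'(t_k)=r[k]-r'[k]$. This takes finitely many values, so Theorem 2 applies. ∎

The second assertion fails for every uniform clock, because every band contains a sinusoid whose samples are periodic.

## IV. Worked Examples

We use the band $[50\pi,51\pi]$ from [1], whose Landau rate is one sample per unit time. The figures below are evaluations of the theorems, not simulations.

**Uniform Recovery.** Condition (1), with the constants of [1], allows periods up to about $0.0404$. Theorem 1(a) allows every $T\in(8/25,\,49/153)$, that is, $T\approx0.32$. It also allows $T=0.0875$, which lies in one of the middle ranges of (5). There the two filters are $[1,0,1]$ and $[-1,1,-1]$, and $\rho\approx0.765$.

**Uniform Failure.** The period $T=0.089$ is alias-free, and its rate exceeds eleven times the Landau rate. Yet the band contains $\omega=4.5\pi/T$. The signal $2\lambda\cos(\omega t)$ has samples $2\lambda(1,0,-1,0,\dots)$, which all fold to zero.

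**Two-Gap Recovery.** Take $T=0.99$, $\delta=1/100$ and $\alpha=(\sqrt5-1)/2$. The gaps are about $0.9961$ and $0.9862$. This clock stably unfolds the band, and also every other band of width $\pi$.

## V. Conclusions and Future Work

For bounded bandpass signals, the cost of folding depends on the clock. A uniform clock must keep the band away from multiples of a quarter and a sixth of the sampling frequency, which costs at least a factor of three in rate. A two-gap clock allows stable recovery at exactly the rates above the Landau rate.

*Future Work:* The rates are sharp, but the quantitative bounds in Theorem 3 are not claimed to be, and we have not tested the decoders in hardware. Three problems remain:

- Find the optimal noise exponent for the two-gap clock, and its dependence on $\delta$.
- Reduce the window length $O(N^{14})$ toward the $O(N)$ of Theorem 1.
- Decode in time polynomial in $N$ rather than in the dynamic range $2^N$.

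## Appendix

| Symbol | Definition |
|---|---|
| $\mathscr M_\lambda$ | Centered reduction modulo $2\lambda$ |
| $\gamma,y,r,\xi$ | Signal samples, data, residue and noise |
| $\mathcal B_S$ | Real bounded signals with spectrum in $S$ |
| $S_\sigma$ | $S+[-\sigma,\sigma]$ |
| $\Lambda,X$ | The clock (4) and its subset $\Lambda_{[\eta,1-\eta]}$ |
| $\Gamma,x^*$ | The group containing $\Lambda$ and its internal coordinate |

**Notation.** We use $\widehat f(\omega)=\int f(t)e^{-i\omega t}\,dt$. The spectrum of $f$ is the support of the distribution $\widehat f$, and $|S|$ is Lebesgue measure. A set is separated if the distances between its points are bounded below. Its lower Beurling density is $D^-(\Lambda)=\liminf_{\ell\to\infty}\inf_t\#(\Lambda\cap[t,t+\ell])/\ell$.

**Standard Facts.**

- (F1) Each $f\in\mathcal B_S$ is entire, with $|f(z)|\le\|f\|_\infty e^{\Omega|\operatorname{Im}z|}$. In particular, bounded sequences in $\mathcal B_S$ have locally uniformly convergent subsequences.
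- (F2) If $\mu$ is a finite measure and $\widehat\mu=0$ near $S$, then $\mu*f=0$ for all $f\in\mathcal B_S$.
- (F3) A bounded continuous function with finite spectrum is a finite sum of sinusoids at those frequencies.
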